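\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\dist}{\operatorname{dist}}

\title{Computing Closest Points for Segments Below the $n^{4/3}$ Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $n$ points and $n$ segments in the plane, the point nearest to each segment can be found in $O(n^{4/3})$ time [Wang, 2024], which matches a lower bound in a restricted model. We go below this bound for inputs of bounded precision. If the coordinates are rationals with polylogarithmically many bits, our deterministic algorithm takes $O(n^{4/3}/\log^{1/3-\eps}n)$ time for any $\eps>0$. It runs on the ordinary real RAM, with no floor function or bit packing, and it remains correct and takes $O(n^{4/3})$ time on arbitrary real inputs. For $n$ points and $m$ segments with arbitrary real coordinates, we obtain $O(n^{2/3}m^{2/3}+(n+m)\log\min\{n,m\})$ time, which improves the previous bound and matches the restricted lower bound for all $n$ and $m$. We also answer online segment queries in $O(\log n)$ time, instead of $O(\log^2 n)$, with subquadratic preprocessing.
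\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $P$ be a set of $n$ points and $S$ a set of $m$ segments in the plane. The {\em segment-closest-point} problem asks, for every $s\in S$, for a point of $P$ at minimum distance from $s$. When $m=n$, Bespamyatnikh~\cite{Bes} solved it in $n^{4/3}2^{O(\log^*n)}$ time. Wang~\cite{Wang} reduced this to $O(n^{4/3})$ with the decision tree framework of Chan and Zheng~\cite{CZ}, and obtained $O(n^{2/3}m^{2/3}+n\log n+m\log^2n)$ time for general $m$. The problem contains Hopcroft's problem of detecting an incidence among points and lines, on which every {\em partitioning algorithm} needs $\Omega(n^{2/3}m^{2/3}+n\log m+m\log n)$ time~\cite{Eri}. For this reason $n^{4/3}$ has been regarded as the final bound, and recent algorithms for related problems also stop there~\cite{WangFaces,WangSel}.

Our main result is that $n^{4/3}$ can be beaten unless the input has very high precision. For $m=n$ and any fixed $\eps>0$, we solve inputs of {\em precision} $L$ deterministically in
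\[
O\left(n^{4/3}\cdot\frac{\log^3L}{\log^{1/3-\eps}n}\right)
\]
time (Theorem~\ref{theo:main}). Precision is defined for real inputs in Section~\ref{sec:pre}; rational coordinates of $\lambda$ bits have precision $O(\lambda)$. The bound is thus $O(n^{4/3}/\log^{1/3-\eps}n)$ for coordinates of $\log^{O(1)}n$ bits, and it is still $o(n^{4/3})$ for coordinates of $2^{(\log n)^{0.1}}$ bits. To our knowledge, no $o(n^{4/3})$ time algorithm was known even for integer coordinates of $O(\log n)$ bits. The same method counts point-above-line pairs in $o(n^{4/3})$ time (Corollary~\ref{cor:hop}). There is no conflict with~\cite{Eri}, because ours is not a partitioning algorithm.

Two further results hold for all real inputs. First, we solve the asymmetric case in $O(n^{2/3}m^{2/3}+(n+m)\log\min\{n,m\})$ time (Theorem~\ref{theo:asym}). This closes the logarithmic gaps between~\cite{Wang} and~\cite{Eri}. Second, we build in $O(n^2/\log^{2-\delta}n)$ time, for any $\delta>0$, a data structure that finds the closest point of a query segment in $O(\log n)$ time (Theorem~\ref{theo:query}). The smallest query time achieved in~\cite{GDN,Wang} is $O(\log^2n)$.

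We do not obtain $o(n^{4/3})$ time for real inputs of unrestricted precision, nor $O(n^{4/3-\eps})$ time at any precision. Both questions remain open.

\paragraph{Our approach.}
As in~\cite{Mat,Bes,CZ,Wang}, we first reduce the problem to $O((n/b)^{4/3})$ instances with $b$ points and $b$ segments each. Earlier algorithms spend $O(b^{4/3})$ time on each instance. We solve all of them together, with $b$ close to $\log n$, in about $b^{1+\eps}$ time per instance.

Small tables alone do not achieve this. Even with integer coordinates, an instance may have $\Theta(b^{4/3})$ point-line pairs so close to incidence that no short rounding of the coordinates decides them. We therefore {\em guess} the relevant polynomial values up to a small relative error, and check many guesses at once by a sum of squares. The checks amount to multiplying a few vectors by a matrix that depends only on the guess. Many instances make the same guess, so fast rectangular matrix multiplication performs their checks in almost linear time each. Polylogarithmically many rounds of checks suffice to correct all wrong guesses.

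Several ingredients have predecessors. Exploiting the small number of sign patterns of an instance goes back to Fredman~\cite{Fre} and is the basis of~\cite{CZ}. Inferring most signs from a sample is the strategy of Kane, Lovett, and Moran~\cite{KLM} for linear forms. Our checks play the role of Angluin's equivalence queries~\cite{Ang}, and matrix-vector products have been used to locate errors in matrix products~\cite{GLLPT}. Lemma~\ref{lem:chain} is a standard $\eps$-net argument~\cite{HW}.

\paragraph{Other related work.}
For equality questions on integers, logarithmic speedups often come from hashing and bit packing~\cite{BDP}; hashing does not preserve the signs and distance orders needed here. Table lookup has been used to beat semigroup bounds for the query time of online range searching~\cite{CZ2,WangTree}, but not for the total time of $n$ queries. Alman and Vassilevska Williams~\cite{AV} recently obtained polynomial speedups for 3SUM and APSP from thin matrix products. We do not use their algorithm, and need only a classical bound of Lotti and Romani~\cite{LR}.

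\paragraph{Outline.}
Section~\ref{sec:pre} fixes the model and states the results that we use. Section~\ref{sec:segment} proves the main theorem. Section~\ref{sec:asym} treats the asymmetric case, and Section~\ref{sec:query} treats online queries.

\section{Preliminaries}
\label{sec:pre}

We work on the real RAM, with unit-cost arithmetic and comparisons. Logarithms are binary unless a base is shown, and $[b]=\{1,\ldots,b\}$. An instance has {\em size} $(m,n)$ if it has at most $m$ segments and at most $n$ points.

\paragraph{Precision.}
For points $p,p'$ and a segment $s$ with endpoints $a,a'$, define
\begin{gather*}
u(p,s)=\langle p-a,\,a'-a\rangle,\qquad v(p,s)=\langle p-a',\,a-a'\rangle,\\
w(p,p',s)=\det(a'-a,\,p'-a)^2-\det(a'-a,\,p-a)^2.
\end{gather*}
We say that $p$ is {\em in the slab} of $s$ if $u(p,s)>0$ and $v(p,s)>0$. If $p$ and $p'$ are both in the slab, then $p$ is strictly closer to $s$ than $p'$ if and only if $w(p,p',s)>0$. If $p$ is not in the slab, then its distance to $s$ is attained at an endpoint.

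For an integer $L\ge2$, a real number is {\em $L$-bounded} if it is zero or its absolute value lies in $[2^{-L},2^L]$. An instance $(S,P)$ has {\em precision} $L$ if $u(p,s)$, $v(p,s)$, and $w(p,p',s)$ are $L$-bounded for all $p,p'\in P$ and $s\in S$. This property passes to subinstances. If every coordinate is a quotient of two $\lambda$-bit integers, then each of these values is a quotient of two $O(\lambda)$-bit integers, so the precision is $O(\lambda)$.

\paragraph{Cuttings.}
A line {\em crosses} a cell if it meets the interior of the cell. Given $n$ lines and $1\le r\le n$, Chazelle's algorithm~\cite{Cha} computes in $O(nr)$ time a {\em hierarchical cutting} $\Xi_0,\ldots,\Xi_{\lceil\log_\rho r\rceil}$, where $\rho>1$ is a constant. Here $\Xi_0$ is the whole plane, and $\Xi_i$ divides the plane into $O(\rho^{2i})$ cells of constant complexity, each crossed by at most $n/\rho^i$ lines. Each cell of $\Xi_{i-1}$ is a union of $O(1)$ cells of $\Xi_i$. The list of lines crossing each cell is also computed.

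\paragraph{Known results.}
We use the following facts.
\begin{enumerate}
\item[(F1)] (Wang~\cite[Section 3.5]{Wang}) An instance of size $(n,n)$ can be solved deterministically in $O(n^{4/3})$ time, and one of size $(m,n)$ in $O(n^{2/3}m^{2/3}+n\log n+m\log^2n)$ time.
\item[(F2)] (Bespamyatnikh and Snoeyink~\cite{BS}) A set $Q$ of $k$ points can be preprocessed in $O(k\log k)$ time and $O(k)$ space so that the closest point of any segment outside the convex hull of $Q$ can be found in $O(\log k)$ time.
\item[(F3)] (Basu, Pollack, and Roy~\cite[Chapter 13]{BPR}) A family of $z\ge2$ polynomials of constant degree in $k$ real variables, with rational coefficients, has $z^{O(k)}$ realizable sign vectors. They can be listed with $z^{O(k)}$ arithmetic operations and comparisons.
\item[(F4)] (Lotti and Romani~\cite{LR}) For every $\eps>0$ there is an integer $\kappa$ such that a $b\times b$ matrix can be multiplied by a $b\times b^\kappa$ matrix in $O(b^{\kappa+1+\eps})$ arithmetic operations.
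\end{enumerate}

\section{The segment-closest-point problem}
\label{sec:segment}

We first recall the reduction to small instances. We then introduce a kind of decision tree that is cheap to run on many inputs at once, and construct such a tree for the small instances.

\subsection{A review of the reduction to small instances}

We say that $(S,P)$ {\em reduces} to subinstances $(S_i,P_i)$, with $S_i\subseteq S$ and $P_i\subseteq P$, if we can list them, together with some candidate points for each segment, so that the following holds. Every $s\in S$ has a closest point that either is one of its candidates or belongs to some $P_i$ with $s\in S_i$. The subinstances can then be solved in any order, and a linear scan of their answers and the candidates solves $(S,P)$.

\begin{lemma}[{Bespamyatnikh~\cite{Bes}; see~\cite[Section 3.1]{Wang}}]\label{lem:bes}\
\begin{enumerate}
\item[(a)] For $1\le r\le\min\{m,\sqrt n\}$, an instance of size $(m,n)$ reduces in $O((n+mr)\log n)$ time to $O(r^2)$ instances of size $(m/r,n/r^2)$.
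\item[(b)] For $1\le r\le n^{1/3}$, an instance of size $(n,n)$ reduces in $O(nr\log n)$ time to $O(r^4)$ instances of size $(n/r^3,n/r^3)$.
\end{enumerate}
\end{lemma}

As usual, general position in the cutting-based reductions is enforced by symbolic perturbation~\cite{EM}. A closest point for the perturbed input is also one for the original input, so we pass the subinstances on with their original coordinates. Sections~\ref{sec:tree}--\ref{sec:small} make no general position assumption.

\begin{lemma}\label{lem:reduce}
For $2\le b\le k$, an instance of size $(k,k)$ reduces to $O((k/b)^{4/3})$ instances of size $(b,b)$ in $O(k^{4/3}b^{-1/3}\log(b\log k))$ time.
\end{lemma}
\begin{proof}
Let $B=\min\{k,b\log^3k\}$. If $B<k$, apply Lemma~\ref{lem:bes}(b) with $r=(k/B)^{1/3}$, which takes $O(k^{4/3}B^{-1/3}\log k)=O(k^{4/3}b^{-1/3})$ time. We now have $O((k/B)^{4/3})$ instances of size $(B,B)$. Apply Lemma~\ref{lem:bes}(b) to each of them with $r=(B/b)^{1/3}$. This takes $O(k^{4/3}b^{-1/3}\log B)$ time in total.
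\end{proof}

\subsection{Matrix trees}
\label{sec:tree}

Let $b\ge2$ be a power of two. A {\em matrix tree} is a computation tree that operates on real registers, of which $O(b)$ initially hold the input. It has three kinds of internal nodes.
\begin{itemize}
\item An {\em arithmetic node} performs one operation on registers or rational constants. Its cost is $1$.
\item A {\em test node} branches on whether a register is at most zero. Its cost is $1$.
\item A {\em product node} stores a rational $b\times b$ matrix, multiplies it by a vector of $b$ registers, and writes the result to $b$ registers. Its cost is $b$.
\end{itemize}
Each leaf holds an output or the symbol {\sc fail}. The {\em cost} of the tree is the largest total cost of a root-to-leaf path. A product node really performs about $b^2$ operations, but the next lemma justifies charging only $b$.

\begin{lemma}\label{lem:batch}
For any fixed $\eps>0$, a given matrix tree of cost $D\ge b$ can be run on $M$ inputs in $O(MDb^\eps+2^Db^{O(1)})$ total time.
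\end{lemma}
\begin{proof}
Give each input its own $O(D)$ registers. Process the nodes from the root down, keeping at each node $\nu$ the list of the $M_\nu$ inputs that reach it. An arithmetic or test node takes $O(M_\nu+1)$ time. At a product node, arrange the $M_\nu$ vectors as the columns of $\lceil M_\nu/b^\kappa\rceil$ matrices of size $b\times b^\kappa$, padding the last with zeros. By (F4), all products take $O((M_\nu+b^\kappa)b^{1+\eps})$ time. The lemma follows because $\sum_\nu M_\nu\cdot\mathrm{cost}(\nu)\le MD$ and there are at most $2^{D+1}$ nodes.
\end{proof}

We describe matrix trees as procedures. Anything determined by the outcomes of earlier tests is a function of the current node. We say that it is {\em known}; computing it is part of building the tree and adds nothing to the cost.

Let $E=[b]\times[b]$ and $h=2\log b+1$. Both trees below process $E$ in $h$ stages, in an order provided by the following lemma.

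\begin{lemma}\label{lem:chain}
Given a nonempty family $\calF$ of subsets of $E$, we can compute in $(b|\calF|)^{O(1)}$ time a chain $\emptyset=E_0\subset E_1\subset\cdots\subset E_h=E$ such that, for all $F\in\calF$ and $t\in[h]$,
\[
F\cap E_{t-1}=\emptyset\quad\Longrightarrow\quad|F\cap E_t|\le1+\log|\calF|.
\]
\end{lemma}
\begin{proof}
We construct the chain backwards, with $|E_t|=2^{t-1}$ for $t\ge1$. The case $t=1$ is then trivial. For $t\ge2$, split $E_t$ into pairs and form $E_{t-1}$ by choosing one element of each pair uniformly and independently. A set $F$ is missed with probability zero if it contains a pair, and with probability $2^{-|F\cap E_t|}$ otherwise. Hence the expected number of missed sets with $|F\cap E_t|>1+\log|\calF|$ is less than $1/2$. This expectation is easy to evaluate after any of the choices are fixed. Fixing them one at a time without increasing it, we reach a choice that misses no such set.
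\end{proof}

\subsection{Computing the signs of a polynomial on all pairs}
\label{sec:sign}

Fix a polynomial $f(p,q)$ with integer coefficients, where $p$ and $q$ each consist of $O(1)$ real variables. The input is $p_1,\ldots,p_b,q_1,\ldots,q_b$, and we write $f_e=f(p_i,q_j)$ for $e=(i,j)\in E$. Let $\Lambda=\log L+\log^2b$. This subsection proves our key lemma.

\begin{lemma}\label{lem:sign}
There is a matrix tree of cost $O(b\Lambda^2\log b)$ that, on every real input, either outputs the signs of all $b^2$ values $f_e$ or fails. It does not fail if all $f_e$ are $L$-bounded. It can be built in $2^{O(b\Lambda^2\log b)}$ time.
\end{lemma}

\paragraph{Rounding.}
Set
\[
\tau_t=(40b)^t\quad(0\le t\le h),\qquad\eta=1/\tau_h,\qquad\beta=1+\eta,\qquad K=L/\eta.
\]
Then $\beta^K\ge2^L$ and $\log K=O(\Lambda)$. For reals $y,z$, let $\dist(y,z)$ be $|\log_\beta(y/z)|$ if $yz>0$, zero if $y=z=0$, and $\infty$ otherwise. This function satisfies the triangle inequality, and it is finite only for numbers of the same sign.

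Let $\Theta=\{0\}\cup\{\pm\beta^k: k\in\mathbb Z,\ |k|\le K\}$. A number $z$ is {\em in range} if $z=0$ or $\beta^{-K}\le|z|\le\beta^K$; in particular, $L$-bounded numbers are in range. The {\em rounding} of such a $z$ is $0$ if $z=0$, and $\operatorname{sign}(z)\beta^{\lfloor\log_\beta|z|\rfloor}$ otherwise. It belongs to $\Theta$, its distance from $z$ is less than $1$, and binary search finds it at cost $O(\Lambda)$.

\paragraph{Preprocessing.}
Let $\calH\subseteq\Theta^E$ consist of the entrywise roundings of $(f_e)_{e\in E}$, over all real inputs whose values are all in range. The rounding is determined by the signs of the $O(b^2K)$ polynomials $f_e-\theta$, for $e\in E$ and $\theta\in\Theta$, and these have only $O(b)$ variables. By (F3), $|\calH|=2^{O(b\Lambda)}$, and $\calH$ can be listed in $2^{O(b\Lambda)}$ time.

For $H,H'\in\calH$ and $t\in[h]$, define
\[
F(H,H',t)=\{e\in E:\dist(H_e,H'_e)>4\tau_{t-1}\}.
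\]
Let $\calF$ be the family of these sets, and let $E_0,\ldots,E_h$ be its chain from Lemma~\ref{lem:chain}. Put $\Delta=b+\lceil1+\log|\calF|\rceil=O(b\Lambda)$.

\paragraph{The procedure.}
Unless the procedure has failed, the following invariant holds after stage $t$.
\begin{equation}\label{equ:inv}
\text{For each $e\in E_t$, a value $Y_e\in\Theta$ with $\dist(f_e,Y_e)\le\tau_t$ is known.}
\end{equation}
It is vacuous for $t=0$, and for $t=h$ it gives all the signs.

Stage $t$ begins by choosing a {\em guess}: the first $H\in\calH$ such that $\dist(H_e,Y_e)\le\tau_{t-1}+1$ for all $e\in E_{t-1}$. If there is none, we fail. Let $\gamma=10\eta\tau_{t-1}$, and note that $\gamma\le1/(4b)$.

For $j\in[b]$ and a dyadic interval $I\subseteq[b]$, we call $G=E_t\cap(I\times\{j\})$ a {\em block}. We {\em accept} $G$ if
\begin{equation}\label{equ:test}
\sum_{e\in G,\ H_e\ne0}\left(\frac{f_e}{H_e}-1\right)^2\le b\gamma^2
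\qquad\text{and}\qquad
\sum_{e\in G,\ H_e=0}f_e^2\le0,
\end{equation}
and we {\em reject} it otherwise. We test blocks level by level, starting from the $b$ blocks with $I=[b]$. If more than $\Delta$ blocks of one level are rejected, we fail. Otherwise we treat each tested block as follows.
\begin{itemize}
\item If it is accepted, we set $Y_e=H_e$ for all its entries.
\item If it is rejected and $|I|>1$, we pass its two halves to the next level.
\item If it is rejected and $|I|=1$, we evaluate its only entry $f_e$ and let $Y_e$ be the rounding of $f_e$. If $f_e$ is not in range, we fail.
\end{itemize}

\paragraph{Correctness.}
A stage that does not fail assigns a new $Y_e$ to every $e\in E_t$. Entries evaluated directly satisfy~\eqref{equ:inv}. Consider an entry $e$ of an accepted block. If $H_e=0$, then $f_e=0$. Otherwise $|f_e/H_e-1|\le\sqrt b\,\gamma\le1/4$, so $f_e/H_e>0$ and $|\ln(f_e/H_e)|\le2\sqrt b\,\gamma$. Since $\ln\beta\ge\eta/2$,
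\[
\dist(f_e,H_e)\le4\sqrt b\,\gamma/\eta=40\sqrt b\,\tau_{t-1}\le\tau_t.
\]
Thus~\eqref{equ:inv} is maintained on every real input.

Now suppose that all $f_e$ are $L$-bounded, and let $X\in\calH$ be their rounding. We show that stage $t$ does not fail. By~\eqref{equ:inv}, $X$ is an eligible guess, so a guess $H$ exists. For $e\in E_{t-1}$, both $H_e$ and $X_e$ are within distance $\tau_{t-1}+1$ of $Y_e$, and hence $\dist(H_e,X_e)\le4\tau_{t-1}$. In other words, $F(H,X,t)$ misses $E_{t-1}$. Call the elements of $F(H,X,t)\cap E_t$ {\em bad}. By Lemma~\ref{lem:chain}, at most $\Delta$ entries are bad.

If $e\in E_t$ is not bad, then $\dist(f_e,H_e)\le4\tau_{t-1}+1\le5\tau_{t-1}$. So either $f_e=H_e=0$, or $|\ln(f_e/H_e)|\le5\tau_{t-1}\eta=\gamma/2$, which gives $|f_e/H_e-1|\le\gamma$. A block has at most $b$ entries, so a block without bad entries is accepted. The blocks of one level are disjoint, and therefore at most $\Delta$ of them are rejected. Finally, every $f_e$ is in range. Hence the stage does not fail.

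\paragraph{The cost.}
Each level tests at most $2\Delta$ blocks. After expanding the square in~\eqref{equ:test}, the test of a block with second index $j$ needs three sums of the form
\[
\sum_{i=1}^bc_i\,g(p_i,q_j),\qquad g\in\{f,f^2\}.
\]
The vector $c\in\mathbb Q^b$ is known, since each $c_i$ is $H_{(i,j)}^{-2}$, $H_{(i,j)}^{-1}$, $1$, or $0$. Write $g(p,q)=\sum_\mu\mu(p)g_\mu(q)$, where $\mu$ ranges over the $O(1)$ monomials in $p$ that occur in $g$. Then
\[
\sum_{i=1}^bc_i\,g(p_i,q_j)=\sum_\mu g_\mu(q_j)\sum_{i=1}^bc_i\,\mu(p_i).
\]
Take the at most $6\Delta$ vectors $c$ of the level as the rows of $O(\Delta/b)$ matrices of size $b\times b$. Multiplying these matrices by the $O(1)$ vectors $(\mu(p_1),\ldots,\mu(p_b))$ yields all the inner sums at cost $O(\Delta)$. Each test is then completed at cost $O(1)$.

A stage has $\log b+1$ levels and rounds at most $\Delta$ values, so it costs $O(\Delta\log b+\Delta\Lambda)=O(b\Lambda^2)$. The $h$ stages cost $O(b\Lambda^2\log b)$, and this holds on every path of the tree. The instruction at a node can be computed from the path to it in $2^{O(b\Lambda)}$ time. Multiplying by the number of nodes gives the construction time. This proves Lemma~\ref{lem:sign}.

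\subsection{Solving the small instances}
\label{sec:small}

Lemma~\ref{lem:sign} lets us compare all points with one chosen point per segment. A second use of Lemma~\ref{lem:chain} shows that $O(\log b)$ such rounds find all the minima.

\begin{lemma}\label{lem:small}
There is a matrix tree of cost $D=O(b\Lambda^2\log^2b)$ with the following behavior. Given points $p_1,\ldots,p_b$ and segments $s_1,\ldots,s_b$, it either fails or outputs, for each $s_j$, a closest point among those in the slab of $s_j$ (if there is any). It does not fail on instances of precision $L$, and it can be built in $2^{O(D)}$ time.
\end{lemma}
\begin{proof}
For an instance $x\in\mathbb R^{6b}$ and a vector $c\in\{0,1,\ldots,b\}^b$, define
\[
F(x,c)=\{(i,j)\in E:\ p_i\text{ is in the slab of }s_j,\text{ and either }c_j=0\text{ or }w(p_i,p_{c_j},s_j)>0\}.
\]
This set is determined by $c$ and the signs of $O(b^3)$ polynomials of degree at most four in $x$. By (F3), the family of all these sets has $b^{O(b)}$ members and can be listed in $b^{O(b)}$ time. Let $E_0,\ldots,E_h$ be its chain from Lemma~\ref{lem:chain}.

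We first apply Lemma~\ref{lem:sign} to $u$ and to $v$, after which all slab memberships are known. We then maintain a known vector $c$, initially zero, with the following invariant. After stage $t$, $p_{c_j}$ is a closest point to $s_j$ among the points $p_i$ in its slab with $(i,j)\in E_t$, and $c_j=0$ if there is no such point.

In stage $t$, apply Lemma~\ref{lem:sign} to $w$ with $q_j=(p_{c_j},s_j)$, using $p_1$ as a placeholder when $c_j=0$. Now $F(x,c)$ is known. By the invariant it misses $E_{t-1}$, so $|F(x,c)\cap E_t|=O(b\log b)$. For each $(i,j)$ in this intersection, compare $p_i$ directly with the best point found so far for $s_j$, and update $c_j$. No other entry of $E_t$ can improve on the old $c_j$, so the invariant is restored. After stage $h$, we output $c$.

We fail only if one of the $h+2$ calls to Lemma~\ref{lem:sign} fails, which does not happen at precision $L$. These calls dominate the cost. The construction time is bounded as in Lemma~\ref{lem:sign}.
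\end{proof}

To solve an instance of size $(b,b)$, repeat points and segments until there are exactly $b$ of each. Find the nearest neighbors of all segment endpoints in $O(b\log b)$ time with a Voronoi diagram. For each segment, the best among these two neighbors and the point of Lemma~\ref{lem:small} is a closest point.

\subsection{Putting the pieces together}

We state the outcome for a collection of instances, since Section~\ref{sec:asym} needs this form.

\begin{lemma}\label{lem:many}
Fix $\eps>0$, and let $L\ge2$ and $\log N\le k\le N$. Any $M$ instances of size $(k,k)$ and precision $L$ can be solved in total time
\[
O\left(Mk^{4/3}\cdot\frac{\log^3L}{\log^{1/3-\eps}N}+N\right).
\]
If the instances do not have precision $L$, the algorithm is still correct and takes $O(Mk^{4/3}+N)$ time.
\end{lemma}
\begin{proof}
Let $\ell=\log N$. We may assume that $\eps\le1/10$ and that $N$ is large. If $\log^3L\ge\ell^{1/3-\eps}$, apply (F1) to each instance. Otherwise, let $b$ be the largest power of two with $b\le\ell^{1-\eps/2}/\log^2L$. Since $\log^2L\le\ell^{2/9}$, we have $2\le b\le\ell\le k$. Also $\Lambda=O(\log L\log^2\ell)$, so the tree of Lemma~\ref{lem:small} has cost
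\[
D=O(b\log^2L\log^6\ell)=o(\log N).
\]
Building the tree thus takes $N^{o(1)}$ time, and the term $2^Db^{O(1)}$ in Lemma~\ref{lem:batch} is also $N^{o(1)}$.

By Lemma~\ref{lem:reduce}, we obtain $O(M(k/b)^{4/3})$ instances of size $(b,b)$ in $O(Mk^{4/3}b^{-1/3}\log\ell)$ time. We run the tree on all of them by Lemma~\ref{lem:batch}, with $\eps/2$ in place of $\eps$. Including the reduction and the Voronoi diagrams, the time is $N^{o(1)}$ plus
\[
O\bigl(M(k/b)^{4/3}Db^{\eps/2}\bigr)
=O\bigl(Mk^{4/3}b^{-1/3+\eps/2}\log^2L\log^6\ell\bigr)
=O\bigl(Mk^{4/3}\ell^{-1/3+\eps}\log^{8/3}L\bigr).
\]
The last step uses $b^{-1/3}=O(\ell^{-1/3+\eps/6}\log^{2/3}L)$, $b^{\eps/2}\le\ell^{\eps/2}$, and $\log^6\ell=O(\ell^{\eps/3})$. In the present case this bound is also $O(Mk^{4/3})$.

At precision $L$ the tree never fails. In general, we solve each small instance on which it fails by (F1) in $O(b^{4/3})$ time, for a total of $O(Mk^{4/3})$.
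\end{proof}

Taking $M=1$ and $k=N=n$ gives our main result.

\begin{theorem}\label{theo:main}
For every $\eps>0$, there is a deterministic algorithm that, given $n$ points, $n$ segments, and an integer $L\ge2$, finds the closest point of every segment in $O(n^{4/3})$ time. If the input has precision $L$, then it takes $O(n^{4/3}\log^3L/\log^{1/3-\eps}n)$ time. In particular, for rational coordinates of $\log^{O(1)}n$ bits, the problem can be solved in $O(n^{4/3}/\log^{1/3-\eps}n)$ time for any $\eps>0$.
\end{theorem}

\begin{corollary}\label{cor:hop}
Consider $n$ points and $n$ nonvertical lines whose coordinates and coefficients are integers of $\log^{O(1)}n$ bits. For any $\eps>0$, we can count the point-above-line pairs in $O(n^{4/3}/\log^{1/3-\eps}n)$ time.
\end{corollary}
\begin{proof}
For this counting problem, Matou\v{s}ek's recursion~\cite{Mat} (see~\cite[Section 2]{CZ}) gives a reduction with the parameters of Lemma~\ref{lem:bes}(b). Follow the proof of Lemma~\ref{lem:many}, but use the tree of Lemma~\ref{lem:sign} for $f((x,y),(a,a'))=y-ax-a'$. Pad the small instances with points below all lines and lines above all points, and store at each leaf the number of positive signs.
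\end{proof}

\section{The asymmetric case}
\label{sec:asym}

The term $m\log^2n$ in (F1) comes from making a query of type (F2) at each of the $O(\log n)$ levels of a hierarchical cutting in the dual plane~\cite{Bes,Wang}. We query only selected levels, chosen so that the query times form a geometric series.

\begin{lemma}\label{lem:skip}
Let $P$ be a set of $n$ points, $2\le k\le n$, and $0<\delta<1$ a constant. In $O(n^2/k^{1-\delta})$ time, we can compute $O(n^2/k^2)$ subsets of $P$, each of size at most $k$, and a data structure with the following property. Given a segment $s$, it returns in $O(\log n)$ time one of these subsets $Q$, together with a closest point of $s$ in $P\setminus Q$ (if this set is nonempty).
\end{lemma}
\begin{proof}
Compute a hierarchical cutting for the lines dual to $P$ with $r=n/k$, in $O(n^2/k)$ time. Let $k_j=\min\{n,k^{(1+\delta/2)^j}\}$, and let $J$ be the first index with $k_J=n$. Let $\Pi_j=\Xi_i$ for the smallest $i$ with $n/\rho^i\le k_j$. Then $\Pi_j$ has $O(n^2/k_j^2)$ cells, each crossed by at most $k_j$ lines, and $\Pi_J$ is the whole plane. Our subsets are the sets of points whose dual lines cross a cell of $\Pi_0$, one for each cell.

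Consider a cell $\sigma\in\Pi_j$ with $j<J$, and the cell $\sigma'\in\Pi_{j+1}$ containing it. Each line that crosses $\sigma'$ but not $\sigma$ passes above or below $\sigma$. Build the structure of (F2) on the primal points of each of these two classes. Since $k_j$ grows doubly exponentially for $j<J$, the total time is
\[
\sum_{j<J}O\left(\frac{n^2}{k_j^2}\,k_{j+1}\log k_{j+1}\right)
=\sum_{j<J}O\left(\frac{n^2}{k_j^{1-\delta}}\right)=O\left(\frac{n^2}{k^{1-\delta}}\right).
\]

Given $s$, locate the point dual to its supporting line in all levels of the cutting, in $O(\log n)$ time. Let $\sigma_j$ be the cell of $\Pi_j$ containing it, and let $Q$ be the subset of $\sigma_0$. Every point of $P\setminus Q$ belongs to one of the two classes of some $\sigma_j$ with $j<J$. Each class lies on one side of the supporting line of $s$, so (F2) finds its closest point. These queries take $O(\sum_{j\le J}\log k_j)=O(\log n)$ time in total.
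\end{proof}

\begin{theorem}\label{theo:asym}
For $n\ge2$ points and $m\ge2$ segments with arbitrary real coordinates, the segment-closest-point problem can be solved deterministically in
\[
O\bigl(n^{2/3}m^{2/3}+(n+m)\log\min\{n,m\}\bigr)
\]
time. For inputs of a given precision $L$ and any $\eps>0$, the first term can be replaced by $n^{2/3}m^{2/3}\log^3L/\log^{1/3-\eps}(n+m)$.
\end{theorem}
\begin{proof}
We distinguish two cases.
\begin{enumerate}
\item Suppose that $m\ge n$. Let $k=\max\{2,\lceil n^2/m\rceil\}$, so that $n^2\le mk$ and $mk^{1/3}=O(n^{2/3}m^{2/3}+m)$. Apply Lemma~\ref{lem:skip} with $\delta=1/9$ and query every segment. This takes $O(mk^{1/9}+m\log n)$ time. Split the segments that received the same subset into groups of at most $k$. We obtain $O(n^2/k^2+m/k)=O(m/k)$ instances of size $(k,k)$, which (F1) solves in $O(mk^{1/3})$ time. This proves the first bound.

If $k\le\log^3n$, the first bound is $O(m\log n)$, and the second follows. Otherwise, assuming as we may that $n$ is large, we have $m\le n^2$ and $k=\Theta(n^2/m)$. Solve the $O(m/k)$ instances by Lemma~\ref{lem:many} with $N=m$. As $mk^{1/9}=O(mk^{1/3}/\log^{2/3}n)$, we obtain the second bound.

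\item Suppose that $m<n$. If $n\le m^2$, then $\log n=O(\log m)$ and $m\log^2n=O(n^{2/3}m^{2/3})$, so (F1) already gives the first bound. If $n>m^2$, split $P$ into $O(n/m^2)$ groups of at most $m^2$ points. Applying (F1) to each group takes $O(n\log m)$ time in total.

For the second bound, let $k=m^2/n$. If $k\le\log^3m$, the first bound is $O(n\log m)$. Otherwise, Lemma~\ref{lem:bes}(a) with $r=n/m$ produces $O(n/k)$ instances of size $(k,k)$ in $O(n\log m)$ time. We solve them by Lemma~\ref{lem:many} with $N=n$, noting that $nk^{1/3}=n^{2/3}m^{2/3}$.\qedhere
\end{enumerate}
\end{proof}

\paragraph{Remark.}
The first bound matches Erickson's lower bound~\cite{Eri} for all $n$ and $m$. Its second term is necessary even for algebraic computation trees. Indeed, take points on the $x$-axis and vertical segments crossing the axis, and fix the smaller family. The placements of the larger family in which no point lies on a segment form $(\min\{n,m\}+1)^{\max\{n,m\}}$ connected components, so Ben-Or's theorem~\cite{BO} applies.

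\section{The segment query problem}
\label{sec:query}

Wang~\cite[Section 6]{Wang} preprocesses $k$ points deterministically in $O(k^{1+\delta})$ time so that the closest point of any query segment can be found in $O(\sqrt k\log k)$ time. We build this structure on each subset of Lemma~\ref{lem:skip}, which takes $O((n^2/k^2)\cdot k^{1+\delta})$ time in total. To answer a query, we apply Lemma~\ref{lem:skip}, query the returned subset, and report the closer of the two points found. This gives the following trade-off, whose last assertion follows by taking $k=\Theta((\log n/\log\log n)^2)$ and rescaling $\delta$.

\begin{theorem}\label{theo:query}
For any $\delta>0$ and $2\le k\le n$, a set of $n$ points with arbitrary real coordinates can be preprocessed deterministically in $O(n^2/k^{1-\delta})$ time and space so that the closest point of a query segment can be found in $O(\log n+\sqrt k\log k)$ time. In particular, $O(\log n)$ query time is achievable with $O(n^2/\log^{2-\delta}n)$ preprocessing time and space.
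\end{theorem}

\end{document}
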